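\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
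\newcommand{\dpr}{^{\prime\prime}}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[Rigidity of free quasi-free states]{A short proof of the rigidity of\\ free quasi-free states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Houdayer, Shlyakhtenko and Vaes proved that if two free Araki--Woods factors are isomorphic, and one of the defining measures has an atom different from $0$, then some isomorphism preserves the free quasi-free states. We give a short proof that uses neither the continuous core nor deformation/rigidity theory. We average the Toeplitz algebra over the relative modular group of the two states, and find that either this group has an eigenvector or a centralizer is amenable. Given an eigenvector, a matrix computation shows that each of the two states absorbs the other under free products.
\end{abstract}

\subjclass[2020]{46L10, 46L54, 46L36}
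\keywords{Free Araki--Woods factors; Free quasi-free states; Relative modular operator; Type ${\rm III}$ factors}

\maketitle

\section{Introduction}

The free Araki--Woods factors of Shlyakhtenko \cite{Sh96} are type III relatives of the free group factors, built from orthogonal representations of $\R$. Such a representation is described by a finite symmetric Borel measure $\mu$ on $\R$ and a symmetric Borel multiplicity function $m : \R \to \N \cup \{+\infty\}$, with $m \geq 1$ $\mu$-almost everywhere. The resulting von Neumann algebra $\Gamma(\mu,m)\dpr$ carries a distinguished faithful normal state, the free quasi-free state.

For atomic $\mu$, these factors were classified in \cite{Sh96}. The first classification of a large family beyond this case is due to Houdayer, Shlyakhtenko and Vaes \cite{HSV16}. It rests on the following theorem, of which this paper gives a new proof. We write $\cC(\mu)$ for the measure class of $\mu$, and $\bigvee_k \mu_k$ for a measure whose null sets are the common null sets of the $\mu_k$.

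\begin{letterthm}[{\cite[Theorem A]{HSV16}}]\label{thmA}
Consider two pairs $(\mu,m)$ and $(\nu,n)$ as above, where $\nu$ has an atom in $\R \setminus \{0\}$. Suppose that $\Gamma(\mu,m)\dpr$ and $\Gamma(\nu,n)\dpr$ are isomorphic as von Neumann algebras. Then some isomorphism between them preserves the free quasi-free states, and $\cC(\bigvee_{k \geq 1} \mu^{\ast k}) = \cC(\bigvee_{k \geq 1} \nu^{\ast k})$.
\end{letterthm}

The classification follows in a few lines, which we include. Let $\mu_c$ be the continuous part of $\mu$ and $\Lambda(\mu)$ the group generated by its atoms. For a countable group $\Lambda < \R$, let $\delta_\Lambda$ be a finite symmetric atomic measure whose atoms are the points of $\Lambda$.

\begin{lettercor}[{\cite[Corollary B]{HSV16}}]\label{corB}
Among the factors $\Gamma(\mu,m)\dpr$ with $\Lambda(\mu) \neq \{0\}$ and $\mu_c \ast \mu_c \prec \mu_c$, the pair $\bigl(\Lambda(\mu), \cC(\mu_c \ast \delta_{\Lambda(\mu)})\bigr)$ is a complete isomorphism invariant.
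\end{lettercor}

Theorem \ref{thmA} concerns two states $\vphi$ and $\psi$ on one algebra $M$. Its proof in \cite{HSV16} has two parts. The first shows that a corner of $\psi$ is conjugate to a corner of $\vphi$. For this, the deformation/rigidity theorem \cite[Theorem 5.2]{HR10} is applied in the continuous core, and the resulting Popa intertwining is brought back to $M$ by \cite[Theorem 3.1]{HSV16}, using the basic construction and operator valued weights. The second part removes the corners. It uses a compression formula for free products, the classification of the almost periodic factors, and R\u{a}dulescu's theorem \cite{Ra91} on the fundamental group of $\rL(\F_\infty)$. Isono \cite[Theorem 8.4]{Is26} recently extended the first part to $q$-Araki--Woods factors. His proof also goes through the core and the criterion of \cite{HSV16}, and combines a boundary property with a malleable deformation.

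We replace the first part by one averaging argument on the Fock space (Theorem \ref{thm.key}). Let $(W_t)$ be the relative modular group of $\psi$ and $\vphi$. An eigenvector of $(W_t)$ directly gives an element of $M$ that intertwines the two states. If there is no eigenvector, averaging over $(W_t)$ kills the rank one operators, and therefore sends the left creation operators and their products into $M$. These operators generate a nuclear C$^*$-algebra, which forces $M^\psi$ to be amenable.

We replace the second part by a symmetry argument. From the intertwiner we get $(M,\psi) \cong (M,\vphi) \ovt (\rB(\ell^2),\omega)$ for a suitable state $\omega$. A matrix computation then gives $(M,\psi) \cong (M,\psi) \ast (M,\vphi)$. The same holds with $\vphi$ and $\psi$ exchanged, so the two states are isomorphic. No fundamental group has to be computed. Apart from textbook material, we only use the three facts from \cite{Sh96} stated in Section \ref{sec.prelim}.

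Several ideas are borrowed. The averaging is modelled on Ozawa's proof of solidity \cite{Oz03}, with $(W_t)$ in place of the unitary group of a diffuse abelian subalgebra. The Toeplitz algebra was already used to verify Ozawa's condition (AO) for free Araki--Woods factors, see \cite[Appendix C]{HI15}. Averages over modular unitaries also occur in work on the bicentralizer problem, see e.g.\ \cite{Ma26}. The plan of comparing the two states through a nonamenable centralizer comes from \cite{HSV16}. Section \ref{sec.iso} is a version of Shlyakhtenko's matrix model \cite{Sh96,Sh97} and of \cite[Section 4]{HSV16}, with full proofs. The final symmetry argument is the analog for free products of Pe{\l}czy\'nski's decomposition method \cite{Pe60}.

\section{Preliminaries}\label{sec.prelim}

Hilbert spaces are separable, inner products are linear in the first variable, and $\N = \{1,2,\ldots\}$. Free products and tensor products carry the product states. The symbol $\simeq$ denotes a \emph{state preserving} isomorphism.

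For a sequence $\omega = (\omega_i)_{i \in \N}$ of strictly positive numbers with sum $1$, we let $B_\omega$ be $\rB(\ell^2(\N))$ with the state $x \mapsto \sum_i \omega_i x_{ii}$, and we denote its matrix units by $e_{ij}$. For $0 < \lambda < 1$, we write $B_\lambda$ when $\omega_i = (1-\lambda)\lambda^{i-1}$.

\subsection*{Free Araki--Woods factors}

We encode an orthogonal representation of $\R$ by its complexification $H$, with conjugation $J$ and unitary group $\Delta^{\ri t}$, and we put $S = J\Delta^{1/2}$. We simply call $H$ a \emph{representation}, and its \emph{eigenvalues} are those of $\Delta$. Up to isomorphism, $H$ is determined by the spectral measure class $\cC(\mu)$ and the multiplicity function $m$ of $\log \Delta$. Thus $\mu$ has an atom different from $0$ exactly when $H$ has an eigenvalue in $(0,1)$. We write $\C^k$ for the trivial representation of dimension $k$, and $H_\lambda$ for the two-dimensional one with eigenvalues $\lambda^{\pm 1}$.

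Let $\cF(H) = \C\Om \oplus \bigoplus_{k \geq 1} H^{\ot k}$ be the full Fock space, with left and right creation operators $\ell(\xi)$ and $r(\xi)$. If $P_\Om$ is the projection onto $\C\Om$, then
\begin{equation}\label{eq.comm}
[\ell(\xi),r(\eta)] = 0 \quad\text{and}\quad [\ell(\xi)^*,r(\eta)] = \langle \eta,\xi \rangle P_\Om \; .
\end{equation}
Let $\Gamma(H)$ be the unital C$^*$-algebra generated by the operators $s(\xi) = \ell(\xi) + \ell(S\xi)^*$, $\xi \in \rD(S)$. Then $\Gamma(H)\dpr = \Gamma(\mu,m)\dpr$, and the free quasi-free state is $\vphi = \langle \,\cdot\, \Om,\Om \rangle$. We use the following results of \cite{Sh96}.
\begin{itemize}
\item[(F1)] The vector $\Om$ is cyclic and separating for $\Gamma(H)\dpr$, and $\Delta_\vphi^{\ri t} = 1 \oplus \bigoplus_{k \geq 1} (\Delta^{\ri t})^{\ot k}$. The commutant is generated by the selfadjoint family of operators $d(\eta) = r(\eta) + r(S^*\eta)^*$, $\eta \in \rD(S^*)$.
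\item[(F2)] $\Gamma(\bigoplus_k H_k)\dpr \simeq \ast_k \, \Gamma(H_k)\dpr$, see \cite[Theorem 2.11]{Sh96}. In particular $\Gamma(\C^2)\dpr \simeq \rL(\F_2)$, because $\Gamma(\C)\dpr \simeq \rL^\infty([0,1])$.
\item[(F3)] $\Gamma(H_\lambda)\dpr \simeq B_\lambda \ast \Gamma(\C)\dpr$, see \cite[Theorem 4.8]{Sh96}.
\end{itemize}

\subsection*{Intertwiners between states}

For faithful normal states $\vphi,\psi$ on a von Neumann algebra $M$ and for $c > 0$, put
$$\cI_c(\psi,\vphi) = \{ v \in M : \psi(vx) = c \, \vphi(xv) \text{ for all } x \in M \} \; .$$
This is a $\sigma$-weakly closed subspace, and $\cI_1(\vphi,\vphi)$ is the centralizer $M^\vphi$. The definition gives
$$\cI_c(\psi,\vphi)^* = \cI_{1/c}(\vphi,\psi) \quad\text{and}\quad \cI_c(\psi,\vphi) \, \cI_{c'}(\vphi,\chi) \subset \cI_{cc'}(\psi,\chi) \; .$$
So every $v \in \cI_c(\psi,\vphi)$ satisfies $v^*v \in M^\vphi$, $vv^* \in M^\psi$ and $\psi(vv^*) = c\,\vphi(v^*v)$. Its polar part, being the strong limit of $v(v^*v+\varepsilon)^{-1/2}$, also lies in $\cI_c(\psi,\vphi)$. The KMS condition for the functional $\psi \oplus \vphi$ on $M_2(M)$ gives the standard description (see \cite[Chapter VIII]{Ta03})
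\begin{equation}\label{eq.kms}
v \in \cI_c(\psi,\vphi) \quad\Longleftrightarrow\quad [\rD\psi : \rD\vphi]_t \, \sigma_t^\vphi(v) = c^{\ri t} v \;\text{ for all } t \in \R \; .
\end{equation}

\begin{lem}\label{lem.split}
Let $v_i \in \cI_{c_i}(\psi,\vphi)$, $i \in \N$, be partial isometries with $v_i^* v_i = p$ for all $i$ and $\sum_i v_i v_i^* = 1$. Put $\omega_i = c_i \vphi(p)$ and $\vphi_p = \vphi(p)^{-1} \vphi|_{pMp}$. Then $(M,\psi) \simeq (pMp,\vphi_p) \ovt B_\omega$.
\end{lem}

\begin{proof}
The formula $x \ot e_{ij} \mapsto v_i x v_j^*$ defines an isomorphism of $pMp \ovt \rB(\ell^2(\N))$ onto $M$. Moreover, $\psi(v_i x v_j^*) = c_i \vphi(x v_j^* v_i)$ equals $\omega_i \vphi_p(x)$ if $i = j$, and equals $0$ otherwise.
\end{proof}

\subsection*{Amenability}

For von Neumann algebras, amenable means injective. This property passes to corners. It also passes from $P$ to $Q$ whenever the identity map of $Q$ factors through $P$ by unital completely positive (ucp) maps. The factor $\rL(\F_2)$ is not amenable. The bidual of a nuclear C$^*$-algebra is amenable \cite{EL77}. Finally, the \emph{Toeplitz algebra} $\cT = \mathrm{C}^*(1,\ell(\xi) : \xi \in H)$ is nuclear, being a Cuntz--Toeplitz algebra \cite{Cu77}. A reference for all of this is \cite{BO08}.

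\section{A criterion for the existence of intertwiners}

\begin{thm}\label{thm.key}
Let $H$ be any representation and $M = \Gamma(H)\dpr$, with free quasi-free state $\vphi$. If $\psi$ is a faithful normal state on $M$ such that $M^\psi$ is nonamenable, then $\cI_c(\psi,\vphi) \neq \{0\}$ for some $c > 0$.
\end{thm}

\begin{proof}
Put $w_t = [\rD\psi : \rD\vphi]_t \in M$ and $W_t = w_t \Delta_\vphi^{\ri t}$. By the cocycle identity, $(W_t)$ is a strongly continuous unitary group on $\cF(H)$. For $x \in M$ and $y \in M'$, we have
$$W_t x \Om = w_t \sigma_t^\vphi(x) \Om \; , \qquad W_t x W_t^* = \sigma_t^\psi(x) \; , \qquad W_t^* y W_t = \Delta_\vphi^{-\ri t} y \Delta_\vphi^{\ri t} \; .$$
Fix a free ultrafilter on $\N$. For a bounded weakly continuous function $X : \R \to \rB(\cF(H))$, let $\mean_t X(t)$ be the weak limit of $\frac{1}{n} \int_0^n X(t) \, \mathrm{d}t$ along this ultrafilter.

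Suppose first that $(W_t)$ has an eigenvector. Choose $c > 0$ such that the projection $P_c$ onto $\{\zeta : W_t \zeta = c^{\ri t} \zeta \text{ for all } t\}$ is nonzero, and choose $x \in M$ with $P_c x \Om \neq 0$. Put $v = \mean_t c^{-\ri t} w_t \sigma_t^\vphi(x) \in M$. By the mean ergodic theorem, $v\Om = P_c x \Om$. So $v \neq 0$ and $w_t \sigma_t^\vphi(v) \Om = c^{\ri t} v \Om$. As $\Om$ is separating, \eqref{eq.kms} gives $v \in \cI_c(\psi,\vphi)$.

Suppose now that $(W_t)$ has no eigenvector. We show that $M^\psi$ is amenable. By Wiener's lemma, $\frac{1}{n} \int_0^n |\langle W_t \zeta,\zeta' \rangle| \, \mathrm{d}t \to 0$ for all vectors $\zeta,\zeta'$. Hence
\begin{equation}\label{eq.wiener}
\mean_t \, f(t) \, W_t R W_t^* = 0
\end{equation}
for every operator $R$ of rank at most one and every bounded continuous $f : \R \to \C$. Define the ucp map
$$\Theta : \rB(\cF(H)) \to \rB(\cF(H)) : \Theta(T) = \mean_t W_t T W_t^* \; .$$
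Its restriction $\rE$ to $M$ is the average over $\sigma^\psi$. So $\rE$ is a conditional expectation onto $M^\psi$, and it is normal because it preserves $\psi$.

We claim that $\Theta(\cT) \subset M$. It suffices to show that $\Theta(T)$ commutes with $d(\eta)$ when $\eta \in \rD(S^*)$ and $T = T_1 \cdots T_k$, with each $T_j$ of the form $\ell(\xi)$ or $\ell(\xi)^*$. By (F1),
$$d_t := W_t^* d(\eta) W_t = r(\Delta^{-\ri t} \eta) + r(\Delta^{-\ri t} S^* \eta)^* \; .$$
By \eqref{eq.comm} and its adjoint, $[T_j,d_t] = f_j(t) P_\Om$ for a bounded continuous scalar function $f_j$. Therefore
$$[T,d_t] = \sum_{j=1}^k f_j(t) R_j \; , \quad\text{where}\quad R_j = T_1 \cdots T_{j-1} P_\Om T_{j+1} \cdots T_k \; .$$
The operators $R_j$ have rank at most one and do not depend on $t$. By \eqref{eq.wiener}, we get $[\Theta(T),d(\eta)] = \mean_t W_t [T,d_t] W_t^* = 0$, which proves the claim.

Put $A = \Gamma(H) \subset \cT$ and view $A^{**} \subset \cT^{**}$. Let $\pi : A^{**} \to M$ and $\widetilde\Theta : \cT^{**} \to M$ be the normal extensions of the inclusion $A \subset M$ and of $\Theta|_\cT$. The normal maps $\widetilde\Theta$ and $\rE \circ \pi$ agree on $A$, hence on $A^{**}$. Since $\pi$ is a normal surjective $*$-homomorphism, there are a central projection $z \in A^{**}$ and an isomorphism $\iota : M \to zA^{**}$ with $\pi \circ \iota = \mathrm{id}$. Then $\widetilde\Theta \circ \iota = \rE$. So the identity map of $M^\psi$ is the composition of the ucp maps
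$$M^\psi \xrightarrow{\;\;\iota\;\;} z \cT^{**} z \xrightarrow{\;\rE \circ \widetilde\Theta\;} M^\psi \; .$$
As $\cT$ is nuclear, $z\cT^{**}z$ is amenable, and so is $M^\psi$.
\end{proof}

\section{Tensor splitting and free absorption}\label{sec.iso}

Given $\omega$, let $K_\omega$ be the representation on $\ell^2(\N^2)$ with $S\delta_{ij} = (\omega_j/\omega_i)^{1/2} \delta_{ji}$, so that $\Delta \delta_{ij} = (\omega_j/\omega_i) \delta_{ij}$. We write $K_\lambda$ when $\omega_i = (1-\lambda)\lambda^{i-1}$. In $K_\lambda$, every power $\lambda^k$, $k \in \Z$, is an eigenvalue of infinite multiplicity. Consequently,
\begin{equation}\label{eq.absorb}
K \ot K_\lambda \cong K_\lambda \quad\text{if $K \neq 0$ is spanned by eigenvectors with eigenvalues in $\lambda^\Z$.}
\end{equation}

The next lemma is Shlyakhtenko's matrix model, compare \cite[Theorem 5.2]{Sh96}, \cite{Sh97} and \cite[Proposition 4.2]{HSV16}.

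\begin{lem}\label{lem.matrix}
For every von Neumann algebra $A$ with a faithful normal state $\alpha$, every representation $H$ and every $\omega$, we have
$$(A \ovt B_\omega) \ast \Gamma(H)\dpr \simeq \bigl( A \ast \Gamma(H \ot K_\omega)\dpr \bigr) \ovt B_\omega \; .$$
\end{lem}

\begin{proof}
We begin with a remark on moments. Suppose that $A$ acts on a Hilbert space with a unit vector $\Om$ implementing $\alpha$. Suppose also that we are given bounded operators $L(\xi)$, depending linearly on a vector $\xi$ in an inner product space, such that
\begin{equation}\label{eq.rel}
L(\eta)^* a L(\xi) = \alpha(a) \langle \xi,\eta \rangle 1 \quad\text{and}\quad L(\eta)^* a \Om = 0 \quad\text{for all } a \in A \text{ and all } \xi,\eta \; .
\end{equation}
Then \eqref{eq.rel} determines $\langle X\Om,\Om \rangle$ for every word $X = a_0 T_1 a_1 \cdots T_k a_k$, where $a_j \in A$ and each $T_j$ is an $L(\xi)$ or an $L(\xi)^*$. Indeed, the first relation shortens $X$ until no $L(\eta)^*$ stands to the left of an $L(\xi)$. If then $k \geq 1$, the second relation gives $X\Om = 0$ or $X^*\Om = 0$.

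The relations \eqref{eq.rel} hold for $L = \ell$ on the free product of $\rL^2(A)$ and a full Fock space, which is where the free product of $A$ with a free Araki--Woods factor acts. For $a = 1$ this is clear. For $\alpha(a) = 0$, both $a\Om$ and the range of $a\ell(\xi)$ lie in the closed span of the tensors whose first letter is in $\rL^2(A) \ominus \C$, and $\ell(\eta)^*$ vanishes there.

Now represent $(P,\chi) = (A \ovt B_\omega) \ast \Gamma(H)\dpr$ on its free product Hilbert space $(\cH,\Om)$. Write $e_{ij}$ for $1 \ot e_{ij}$ and put $p = e_{11}$. Since $A \ovt B_\omega$ is the range of a $\chi$-preserving conditional expectation, $e_{i1} \in \cI_{\omega_i/\omega_1}(\chi,\chi)$. By Lemma \ref{lem.split}, $P \simeq (pPp,\chi_p) \ovt B_\omega$. The algebra $pPp$ is generated by the matrix entries of the generators of $P$, that is, by $A \ot e_{11}$ and the elements $e_{1i} s(\xi) e_{j1}$. The state $\chi_p$ is implemented by $\Om_p = \omega_1^{-1/2} p\Om$.

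Define operators on $p\cH$ by
$$L(\xi \ot \delta_{ij}) = \omega_i^{-1/2} \, e_{1i} \, \ell(\xi) \, e_{j1}$$
and extend linearly. By \eqref{eq.rel} for $\ell$ and $A \ovt B_\omega$, we have
\begin{align*}
L(\eta \ot \delta_{kl})^* \, (a \ot e_{11}) \, L(\xi \ot \delta_{ij}) &= (\omega_k \omega_i)^{-1/2} \, e_{1l} \, \ell(\eta)^* (a \ot e_{ki}) \ell(\xi) \, e_{j1} \\
&= \alpha(a) \, \langle \xi \ot \delta_{ij}, \eta \ot \delta_{kl} \rangle \, p
\end{align*}
and $L(\eta \ot \delta_{kl})^* (a \ot e_{11}) \Om_p = 0$. So $L$ satisfies \eqref{eq.rel} with respect to $A \ot e_{11}$ and $\Om_p$. For $\zeta = \xi \ot \delta_{ij}$ with $\xi \in \rD(S)$, we have $S\zeta = (\omega_j/\omega_i)^{1/2} S\xi \ot \delta_{ji}$, and thus
$$\omega_i^{-1/2} \, e_{1i} \, s(\xi) \, e_{j1} = L(\zeta) + L(S\zeta)^* \; .$$
Hence our generators of $pPp$ have the same joint $*$-moments as $A$ and the elements $s(\zeta)$ in $A \ast \Gamma(H \ot K_\omega)\dpr$. The latter generate this free product, because the vectors $\zeta$ span a core for $S$. Both states are faithful and normal, so $pPp \simeq A \ast \Gamma(H \ot K_\omega)\dpr$.
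\end{proof}

Statement (i) below, and the idea of its proof, are taken from the proof of \cite[Theorem 4.1]{HSV16}.

\begin{prop}\label{prop.absorb}
Let $H$ be a representation with an eigenvalue $\lambda \in (0,1)$, and let $M = \Gamma(H)\dpr$, with free quasi-free state $\vphi$.
\begin{itemize}
\item[(i)] $M \simeq \Gamma(H \ot K_\lambda)\dpr \simeq M \ovt B_\lambda$.
\item[(ii)] If all the ratios $\omega_i/\omega_j$ belong to $\lambda^\Z$, then $(M \ovt B_\omega) \ast M \simeq M \ovt B_\omega$.
\item[(iii)] $M^\vphi$ is a nonamenable ${\rm II_1}$ factor, and $\cI_\lambda(\vphi,\vphi)$ contains an isometry.
\end{itemize}
\end{prop}

\begin{proof}
(i) Write $H = H_0 \oplus H_\lambda$. By \eqref{eq.absorb}, $(H_0 \oplus \C) \ot K_\lambda \cong H \ot K_\lambda$. So (F2), (F3) and Lemma \ref{lem.matrix} with $A = \C$ give
$$M \simeq B_\lambda \ast \Gamma(H_0 \oplus \C)\dpr \simeq \Gamma(H \ot K_\lambda)\dpr \ovt B_\lambda \; .$$
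The representation $H \ot K_\lambda$ also has the eigenvalue $\lambda$, so this formula applies to it as well. Since $K_\lambda \ot K_\lambda \cong K_\lambda$, the right hand side does not change, and (i) follows.

For the rest of the proof, we use (i) to replace $H$ by $H \ot K_\lambda$.

(ii) By \eqref{eq.absorb}, we now have $H \oplus (H \ot K_\omega) \cong H$. So $M \ast \Gamma(H \ot K_\omega)\dpr \simeq M$, and (ii) is Lemma \ref{lem.matrix} with $A = M$.

(iii) The eigenvalue $1$ now has infinite multiplicity in $H$. So $H \cong H \oplus \C^2$ and $M \simeq M \ast \rL(\F_2)$. Let $Q \subset M^\vphi$ be this copy of $\rL(\F_2)$. As in any free product, the $Q$-bimodule $\rL^2(M) \ominus \rL^2(Q)$ is a multiple of $\rL^2(Q) \ot \rL^2(Q)$, so it has no nonzero central vector. For $x \in Q' \cap M$, the vector $x\Om$ is $Q$-central. Therefore $Q' \cap M = Q' \cap Q = \C 1$. Thus $M^\vphi$ is a finite factor containing $Q$, and hence a nonamenable ${\rm II_1}$ factor. Finally, the isometry $1 \ot \sum_i e_{i+1,i}$ in $M \ovt B_\lambda \simeq M$ belongs to $\cI_\lambda(\vphi,\vphi)$.
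\end{proof}

\section{Proofs of Theorem \ref{thmA} and Corollary \ref{corB}}

\begin{prop}\label{prop.two}
Let $\vphi$ and $\psi$ be faithful normal states on a von Neumann algebra $M$ such that $(M,\vphi) \simeq \Gamma(H)\dpr$ and $(M,\psi) \simeq \Gamma(K)\dpr$. Assume that $H$ has an eigenvalue $\lambda \in (0,1)$ and that $\cI_b(\psi,\vphi) \neq \{0\}$ for some $b > 0$. Then $K$ also has an eigenvalue in $(0,1)$, and
$$(M,\psi) \simeq (M,\psi) \ast (M,\vphi) \; .$$
\end{prop}

\begin{proof}
Take a nonzero partial isometry $w \in \cI_b(\psi,\vphi)$. By Proposition \ref{prop.absorb}(iii), $M^\vphi$ is a ${\rm II_1}$ factor and there is an isometry $u \in \cI_\lambda(\vphi,\vphi)$. The range projection of $u^k$ lies in $M^\vphi$ and has trace $\lambda^k$. For large $k$, a unitary $a \in M^\vphi$ therefore conjugates it under $w^*w$. Then $v = w a u^k$ is an isometry in $\cI_c(\psi,\vphi)$, where $c = b\lambda^k$.

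The element $vuv^*$ of $\cI_\lambda(\psi,\psi)$ is nonzero, so $\lambda$ is an eigenvalue of $\Delta_\psi$ by \eqref{eq.kms}. A convolution with a continuous measure is continuous, so by (F1) every eigenvalue of $\Delta_\psi$ other than $1$ is a product of eigenvalues of $K$. Hence $K$ has an eigenvalue different from $1$ and, by symmetry, one in $(0,1)$. By Proposition \ref{prop.absorb}(iii), $M^\psi$ is a ${\rm II_1}$ factor.

Define $k_1,k_2,\ldots$ recursively, by letting $k_i \geq 0$ be the least integer with $\sum_{j \leq i} c\lambda^{k_j} < 1$. Then $k_i \to \infty$. Minimality gives $1 - \sum_{j < i} c\lambda^{k_j} \leq c\lambda^{k_i-1}$ whenever $k_i \geq 1$. So the numbers $\omega_i = c\lambda^{k_i}$ have sum $1$.

The isometry $vu^{k_i} \in \cI_{\omega_i}(\psi,\vphi)$ has a range projection of trace $\omega_i$ in $M^\psi$. We can thus choose unitaries $a_i \in M^\psi$ such that the isometries $v_i = a_i v u^{k_i}$ satisfy $\sum_i v_i v_i^* = 1$. Lemma \ref{lem.split} with $p = 1$ gives $(M,\psi) \simeq (M,\vphi) \ovt B_\omega$, and Proposition \ref{prop.absorb}(ii) finishes the proof.
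\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Use the given isomorphism to identify the two algebras with $M$. Let $\vphi$ and $\psi$ be the free quasi-free states coming from $(\mu,m)$ and $(\nu,n)$. By Proposition \ref{prop.absorb}(iii), $M^\psi$ is nonamenable. By Theorem \ref{thm.key}, some $\cI_c(\psi,\vphi)$ is nonzero, and then so is its adjoint $\cI_{1/c}(\vphi,\psi)$.

Proposition \ref{prop.two}, with $\vphi$ and $\psi$ exchanged, shows that $\mu$ has an atom different from $0$ and that $(M,\vphi) \simeq (M,\vphi) \ast (M,\psi)$. The proposition now also applies as stated, and we conclude that
$$(M,\vphi) \simeq (M,\vphi) \ast (M,\psi) \simeq (M,\psi) \; .$$

In particular, $\Delta_\vphi$ and $\Delta_\psi$ are unitarily equivalent. By (F1), the spectral measure class of $\log \Delta_\vphi$ is that of $\delta_0 \vee \bigvee_{k \geq 1} \mu^{\ast k}$. The term $\delta_0$ is redundant, because $\mu$ is symmetric and has an atom, so that $0$ is an atom of $\mu \ast \mu$. The same holds for $\psi$ and $\nu$, which gives the equality of measure classes.
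\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
We argue as in \cite{HSV16}. Put $\Lambda = \Lambda(\mu)$. Since $\mu_c \ast \mu_c \prec \mu_c$, the three measures $\bigvee_{k \geq 1} \mu^{\ast k}$, $\mu \ast \delta_\Lambda$ and $\delta_\Lambda + \mu_c \ast \delta_\Lambda$ are equivalent. Taking atomic and continuous parts, we see that their class carries the same information as the pair $(\Lambda,\cC(\mu_c \ast \delta_\Lambda))$. By Theorem \ref{thmA}, this pair is an invariant.

Conversely, let $H$ be the representation given by $(\mu,m)$. List its eigenvalues in $(0,1)$ as $\lambda_1,\lambda_2,\ldots$, allowing repetitions, and put $H_k = H \ot K_{\lambda_1} \ot \cdots \ot K_{\lambda_k}$. Each $H_k$ contains $H$, so Proposition \ref{prop.absorb}(i) gives $\Gamma(H)\dpr \simeq \Gamma(H_k)\dpr$ by induction. Since $H_1$ is isomorphic to the direct sum of infinitely many copies of itself, (F2) gives
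$$\Gamma(H)\dpr \simeq \ast_{k \in \N} \, \Gamma(H_1)\dpr \simeq \ast_{k \in \N} \, \Gamma(H_k)\dpr \simeq \Gamma(\mu \ast \delta_\Lambda,+\infty)\dpr \; .$$
The right hand side depends only on the pair.
\end{proof}

\end{document}
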